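\documentclass{article}

\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\cost{cost}

\newcommand{\searchprob}[3]{%
\begin{center}\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\[0.2ex]
\textbf{Input:} #2\\[0.2ex]
\textbf{Goal:} #3
\end{minipage}}\end{center}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On the tractability of the rank of divisors\\ on graphs and tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it rank} of a divisor is the basic invariant of the Riemann--Roch theory of graphs and tropical curves. It is NP-hard to compute, and B\'erczi, Hoang, and T\'othm\'er\'esz showed that it is also hard to approximate. Efficient algorithms have been known for only a few special families, such as complete graphs, cacti, and graphs with a bounded number of vertices.

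We determine where the rank is tractable for every class of graphs closed under topological minors, and so for every minor-closed class. On finite graphs, the rank is computable in polynomial time if the class has bounded {\it treewidth}, and is NP-hard otherwise. On tropical curves, with parallel edges allowed, it is computable in polynomial time if the class has bounded {\it circumference}, and is NP-hard otherwise.

On graphs with $m$ edges and treewidth $w$, our algorithm runs in time $m^{O(w)}$. Under the Exponential Time Hypothesis, the exponent is optimal even for simple planar graphs of maximum degree three.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Baker and Norine~\cite{BN} proved a Riemann--Roch theorem for finite graphs, in which the dimension of a linear system is replaced by the rank of a chip configuration. By the Specialization lemma of Baker~\cite{Baker}, this rank bounds the dimension of linear systems on algebraic curves that degenerate to the graph. The rank is defined by quantifying over all ways of removing chips, so the definition gives no efficient way to compute it. The question of its complexity is attributed to H.~Lenstra, see~\cite{BHT}. Since the general problem is now known to be hard, it remains to understand which graphs and tropical curves admit an efficient algorithm.

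\paragraph{Previous work}

Hladk\'y, Kr\'al', and Norine~\cite{HKN} and Luo~\cite{Luo} showed that the rank on a graph agrees with the rank on the associated tropical curve, and that the latter can be computed in finite time. Polynomial algorithms were given by Manjunath~\cite{Manjunath} for a fixed number of vertices, by Cori and Le Borgne~\cite{CL} for complete graphs, and by Phan~\cite{Phan} for cacti. Baker and Shokrieh~\cite{BS} showed how to test efficiently whether the rank is at least a fixed constant.

Kiss and T\'othm\'er\'esz~\cite{KT} proved that computing the rank is NP-hard. B\'erczi, Hoang, and T\'othm\'er\'esz~\cite{BHT} gave a reduction from Minimum Target Set Selection, which rules out an approximation factor of $O(2^{\log^{1-\varepsilon}n})$ unless $P=NP$. Their graphs have vertices of large degree, and they asked about the complexity of the rank when the degrees are bounded. For target sets, Ben-Zwi, Hermelin, Lokshtanov, and Newman~\cite{BHLN} gave a polynomial algorithm on graphs of bounded treewidth. That algorithm does not apply to the rank, because a vertex is activated only once but may fire many times.

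\paragraph{Our results}

We prove two dichotomies for an arbitrary class of simple graphs closed under topological minors; see Theorem~\ref{thm:main}. In both, the input may have parallel edges, and its underlying simple graph is required to lie in the class.

For finite graphs, the boundary is bounded treewidth. We compute the rank in time $m^{O(w)}$ on graphs with $m$ edges and treewidth $w$. In the other direction, the problem is NP-hard on simple planar graphs of maximum degree three, which also answers the question of~\cite{BHT} on exact computation. The same reduction shows that, under the Exponential Time Hypothesis (ETH), the exponent cannot be lowered to $o(w)$ on these graphs.

For tropical curves, whose edge lengths are written in binary, the boundary is bounded circumference. The rank is computable in polynomial time if the cycles of the model have a bounded number of edges. It is NP-hard already on a single cycle in which some edges are doubled. So tropical curves of treewidth two are hard, although finite graphs of any fixed treewidth are easy.

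All these results come from a formula that expresses the rank as a minimum over real functions on the vertices. For unit lengths, it is a reformulation of the rank formula of Baker and Norine~\cite{BN}, and its reading in terms of flows is related to the work of Backman~\cite{Backman} on path reversals. Our results concern exact computation. We do not determine how well the rank can be approximated on planar graphs.
\medskip

Section~\ref{sec:prelim} collects definitions and known results, and Section~\ref{sec:formula} proves the formula. The algorithms are given in Section~\ref{sec:alg}. Section~\ref{sec:hard} contains the reductions and the two dichotomies.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation}

We write $\mathbb{Z}_+$ for the set of nonnegative integers and put $x^+\coloneqq\max\{x,0\}$. An input graph $G=(V,E)$ is connected and loopless, and may have parallel edges, which are listed one by one. It has $n\geq 2$ vertices, $m$ edges, and \emph{genus} $g\coloneqq m-n+1$. For a fixed vertex $v$, the sum $\sum_{e=uv}$ runs over the edges incident to $v$, and $u$ denotes the other end of $e$.

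A graph is \emph{subcubic} if its maximum degree is at most three. Its \emph{circumference} is the largest number of edges in a cycle, or zero if there is no cycle. A graph is a \emph{topological minor} of $G$ if one of its subdivisions is a subgraph of $G$. For treewidth and nice tree decompositions we refer to~\cite{Cygan}. We will use the standard fact that replacing edges by two-terminal series-parallel graphs preserves planarity, and does not raise the treewidth above the maximum of $2$ and its old value.

\paragraph{Divisors}

A \emph{divisor} is a function $f:V\to\mathbb{Z}$, and its \emph{degree} is $\deg(f)\coloneqq\sum_{v\in V}f(v)$. The values of $f$ are given in binary. If each vertex $v$ fires $p(v)\in\mathbb{Z}$ times, then $f$ turns into the \emph{linearly equivalent} divisor
\[v\mapsto f(v)+\sum_{e=uv}\bigl(p(u)-p(v)\bigr).\]
A divisor is \emph{winnable} if it is linearly equivalent to a nonnegative one. The \emph{rank} of $f$ is
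\[\rank_G(f)\coloneqq\min\{\deg(z)\mid z:V\to\mathbb{Z}_+,\ f-z\text{ is not winnable}\}-1.\]

\searchprob{Rank}{A graph $G=(V,E)$ and a divisor $f:V\to\mathbb{Z}$.}{Compute $\rank_G(f)$.}

The rank is $-1$ if $\deg(f)<0$, and is at most $\deg(f)$ otherwise. By the Riemann--Roch theorem~\cite{BN}, it equals $\deg(f)-g$ if $\deg(f)>2g-2$. We also need the following consequence of \cite[Theorem 3.3]{BN}.

\begin{prop}[Baker and Norine]\label{prop:BN}
If $f$ is not winnable, then there are a linear order of $V$ and a divisor $f'$ linearly equivalent to $f$ such that, for every $v\in V$, the value $f'(v)$ is less than the number of edges joining $v$ to earlier vertices.
\end{prop}

\paragraph{Tropical curves}

A \emph{tropical curve}, or metric graph, $\Gamma=(G,\ell)$ is given by a graph $G$, called its \emph{model}, and edge lengths $\ell:E\to\mathbb{Z}_{>0}$ written in binary. A divisor on $\Gamma$ is given by a finite list of points with integer coefficients. A point may lie inside an edge, at an integer distance from its ends. Rational data can be brought to this form by scaling.

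Let $G_\ell$ be the graph obtained by replacing each edge $e$ with a path of $\ell(e)$ edges. It may be exponentially larger than the description of $\Gamma$. The next statement combines \cite[Theorem 1.3]{HKN} and \cite[Theorem 1.6]{Luo}. Its first part may be taken as the definition of $\rank_\Gamma$.

\begin{prop}[Hladk\'y, Kr\'al', and Norine; Luo]\label{prop:luo}
We have $\rank_\Gamma(f)=\rank_{G_\ell}(f)$. Moreover,
\[\rank_\Gamma(f)=\min\{\deg(z)\mid z:V\to\mathbb{Z}_+,\ f-z\text{ is not winnable on }G_\ell\}-1,\]
that is, it suffices to remove chips from the vertices of the model.
\end{prop}

\searchprob{Tropical-Rank}{A tropical curve $\Gamma=(G,\ell)$ and a divisor $f$ on $\Gamma$.}{Compute $\rank_\Gamma(f)$.}

Thus {\sc Rank} is the special case $\ell\equiv 1$ of {\sc Tropical-Rank}.

\section{A formula for the rank}
\label{sec:formula}

Let $\Gamma=(G,\ell)$ be a tropical curve, and let $f$ be supported on $V$. A function $h:V\to\mathbb{R}$ is a \emph{height function} if $h(u)-h(v)$ is not an integer multiple of $\ell(e)$ for any edge $e=uv$. We define the \emph{excess} of a vertex $v$ and the \emph{cost} of $h$ by
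\[x_h(v)\coloneqq f(v)+1+\sum_{e=uv}\left\lfloor\frac{h(u)-h(v)}{\ell(e)}\right\rfloor,\qquad \cost(h)\coloneqq\sum_{v\in V}x_h(v)^+.\]
The two floors belonging to an edge add up to $-1$, so
\begin{equation}\label{eq:sum}
\sum_{v\in V}x_h(v)=\deg(f)-g+1.
\end{equation}

\begin{prop}\label{prop:formula}
$\rank_\Gamma(f)+1$ is the minimum cost of a height function.
\end{prop}
\begin{proof}
We show that $f$ is not winnable on $G_\ell$ if and only if some height function $h$ satisfies $x_h\leq 0$. Applied to $f-z$, this says that $f-z$ is not winnable if and only if $x_h\leq z$ for some $h$. The statement then follows from Proposition~\ref{prop:luo}.

Suppose that $f$ is winnable, and let $p:V(G_\ell)\to\mathbb{Z}$ be firing numbers that make it nonnegative. Walk from $v$ to $u$ along the path of an edge $e=uv$. As $f$ vanishes at the inner vertices of this path, the increments of $p$ are nondecreasing. The first increment is an integer, so it is at most $\lfloor (p(u)-p(v))/\ell(e)\rfloor$. Therefore
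\[f(v)+\sum_{e=uv}\left\lfloor\frac{p(u)-p(v)}{\ell(e)}\right\rfloor\geq 0\quad\text{for every }v\in V.\]
Given a height function $h$, choose $v\in V$ maximizing $p-h$ over $V$. Then $p(u)-p(v)\leq h(u)-h(v)$ for all $u\in V$, and hence $x_h(v)\geq 1$.

Suppose now that $f$ is not winnable. Apply Proposition~\ref{prop:BN} to $G_\ell$, and let $p$ be firing numbers that turn $f$ into $f'$. Put $h\coloneqq p+\pi$, where $\pi:V(G_\ell)\to(0,1)$ is strictly increasing in the given order. For distinct vertices $y$ and $v$, the difference $h(y)-h(v)$ is not an integer. Its floor is $p(y)-p(v)-1$ if $y$ is earlier than $v$, and $p(y)-p(v)$ otherwise. Hence every vertex $v$ of $G_\ell$ satisfies
\begin{equation}\label{eq:unit}
f(v)+1+\sum_{yv\in E(G_\ell)}\lfloor h(y)-h(v)\rfloor\leq 0.
\end{equation}
Let $d_1,\dots,d_{\ell(e)}$ be the increments of $h$ along the path of $e=uv$, starting from $v$. At the inner vertices, \eqref{eq:unit} reads $\lfloor d_{i+1}\rfloor\leq\lfloor d_i\rfloor$. So every $d_i$ is less than $\lfloor d_1\rfloor+1$, and $\lfloor(h(u)-h(v))/\ell(e)\rfloor\leq\lfloor d_1\rfloor$. Substituting this into \eqref{eq:unit} shows that the restriction of $h$ to $V$ is a height function with $x_h\leq 0$.
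\end{proof}

We call a height function \emph{optimal} if it has minimum cost.

\section{Computing the rank}
\label{sec:alg}

The algorithms minimize the cost along a tree decomposition. We first show that an optimal height function can be found close to the solution of a linear system, and that its differences have a special form (Section~\ref{sec:restrict}). We then give a dynamic program that works whenever these differences have few possible values (Section~\ref{sec:dp}). Finally, we count the possible values in our two settings (Section~\ref{sec:upper}).

We may assume $0\leq\deg(f)\leq 2g-2$, as the rank is known otherwise. In Sections~\ref{sec:restrict} and~\ref{sec:dp}, the divisor $f$ is supported on $V$.

\subsection{Restricting the height functions}
\label{sec:restrict}

For $p:V\to\mathbb{R}$, let $\Lambda p(v)\coloneqq\sum_{e=uv}(p(u)-p(v))/\ell(e)$. Fix a vertex $v_0$ with characteristic vector $\chi$. Since $G$ is connected, the linear system
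\[\Lambda h_0=\deg(f)\cdot\chi-f\]
has a rational solution $h_0$, which can be computed in polynomial time. Put $K\coloneqq 7m$.

\begin{cl}\label{cl:close}
If $h$ is optimal and $p\coloneqq h-h_0$, then $|p(u)-p(v)|\leq K\cdot\ell(e)$ for every edge $e=uv$.
\end{cl}
\begin{proof}
We have $\cost(h)\leq\deg(f)+1\leq 2g-1$. By \eqref{eq:sum}, the absolute values of the negative excesses add up to $\cost(h)-\deg(f)+g-1\leq g$. So $\|x_h\|_1\leq 3g$. Let $\theta(v)$ be the sum of the fractional parts discarded in the definition of $x_h(v)$. Then $\Lambda p=x_h-1+\theta-\deg(f)\cdot\chi$, and hence
\[\|\Lambda p\|_1\leq 3g+n+2m+2g=7m-4n+5\leq K.\]
Let $e=uv$ be an edge with $p(u)>p(v)$, and let $W\coloneqq\{y\in V\mid p(y)\leq p(v)\}$. In the sum of $\Lambda p$ over $W$, the contributions of the edges inside $W$ cancel. Each edge leaving $W$ contributes a positive amount, and the contribution of $e$ is $(p(u)-p(v))/\ell(e)$. This number is therefore at most $K$.
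\end{proof}

\begin{cl}\label{cl:tree}
There are an optimal height function $h$ and a spanning tree $T$ of $G$ such that $h(u)-h(v)\in\ell(e)\mathbb{Z}\pm\frac1n$ for every edge $e=uv$ of $T$.
\end{cl}
\begin{proof}
Let $h^*$ be optimal. For each edge $e$ and each ordering $(v,u)$ of its ends, let $b(e,v,u)$ be the least multiple of $\ell(e)$ exceeding $h^*(u)-h^*(v)$. Consider the inequalities
\[h(u)-h(v)\leq b(e,v,u)-\tfrac1n.\]
The two inequalities of an edge put $h(u)-h(v)$ strictly between the same two consecutive multiples of $\ell(e)$ as $h^*(u)-h^*(v)$. So every solution is an optimal height function.

Represent each inequality by an arc from $v$ to $u$ whose weight is the right-hand side. Along a directed cycle, the differences of $h^*$ add up to zero, so the integers $b(e,v,u)$ add up to at least $1$. As the cycle has at most $n$ arcs, its weight is nonnegative. Consequently, the distances from $v_0$ form a solution $h$, and equality holds on the arcs of a shortest path tree.
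\end{proof}

\subsection{Dynamic programming}
\label{sec:dp}

\begin{cl}\label{cl:dp}
Suppose that we are given a tree decomposition of $G$ of width $w$, and a set $Q(u,v)$ of at most $q$ rational numbers for each ordered pair of distinct vertices sharing a bag. Suppose that some optimal $h$ satisfies $h(u)-h(v)\in Q(u,v)$ for all these pairs. Then the rank can be computed in time $(qm)^{O(w)}$ times a polynomial in the size of the input.
\end{cl}
\begin{proof}
Call a function $h$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] If $u$ and $v$ are distinct and share a bag, then $h(u)-h(v)\in Q(u,v)$.
\item[(ii)] For every edge $e=uv$, the number $(h(u)-h(v))/\ell(e)$ is not an integer, and is within distance $K$ of $(h_0(u)-h_0(v))/\ell(e)$.
\end{enumerate}
Admissible functions are height functions, and one of them is optimal by Claim~\ref{cl:close}. By Proposition~\ref{prop:formula}, it suffices to find their minimum cost.

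Convert the decomposition into a nice one with empty root and leaf bags, in which every edge is introduced exactly once; see~\cite[Section 7.3]{Cygan}. Every new bag is a subset of an old one, and two vertices that shared a bag still do. Let $t$ be a node with bag $B_t$. Let $V_t$ and $E_t$ be the sets of vertices and edges introduced in the subtree of $t$. Note that $E_t$ contains all edges incident to $V_t\setminus B_t$.

A \emph{state} at $t$ is a pair $(\eta,\sigma)$, where $\eta:B_t\to\mathbb{R}$ is taken up to an additive constant and $\sigma:B_t\to\mathbb{Z}$. Its \emph{value} is the minimum of $\sum_{v\in V_t\setminus B_t}x_h(v)^+$ over all extensions $h$ of $\eta$ to $V_t$ that satisfy (i) on the bags of the subtree, satisfy (ii) on $E_t$, and have
\[\sigma(v)=\sum_{e=uv\in E_t}\left\lfloor\frac{h(u)-h(v)}{\ell(e)}\right\rfloor\quad\text{for every }v\in B_t.\]
We store only the states for which such an extension exists. By (i), there are at most $q^w$ choices for $\eta$. By (ii), each floor lies in a known set of at most $2K+2$ consecutive integers, so each $\sigma(v)$ has $O(m^2)$ possible values. Hence $(qm)^{O(w)}$ states are stored at each node.

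A leaf has a single state, of value zero. The other states are computed from those of the children as follows.
\begin{itemize}
\item When a vertex $v$ is introduced, extend $\eta$ to $v$ in all ways allowed by (i), and set $\sigma(v)=0$.
\item When an edge is introduced, discard the states violating (ii) on it, and add its two floors to the values of $\sigma$ at its ends.
\item When a vertex $v$ is forgotten, add $(f(v)+1+\sigma(v))^+$ to the value, and remove $v$ from the state.
\item At a join node, combine every two states with the same $\eta$ by adding their functions $\sigma$ and their values.
\end{itemize}
If a state arises in several ways, keep its least value. The rule for join nodes is correct because the two subtrees have disjoint edge sets and share only the vertices of $B_t$, and because adding a constant to $h$ changes no floor. The other rules follow directly from the definition. The value at the root is the minimum cost of an admissible function.
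\end{proof}

\subsection{Upper bounds}
\label{sec:upper}

\begin{thm}\label{thm:alg}
Up to a factor polynomial in the size of the input, the following bounds hold.
\begin{enumerate}
\item[(a)] {\sc Rank} can be solved in time $m^{O(w)}$ on graphs of treewidth $w$.
\item[(b)] {\sc Tropical-Rank} can be solved in time $m^{O(c^4)}$ on models of circumference at most $c$, where $c\geq 2$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Here $\ell\equiv 1$. Let $h$ be as in Claim~\ref{cl:tree}. For any two vertices, $h(u)-h(v)$ is a multiple of $1/n$. By Claim~\ref{cl:close}, it is within distance $nK$ of $h_0(u)-h_0(v)$. This leaves at most $2n^2K+1$ values. A tree decomposition of width $O(w)$ can be found in time $2^{O(w)}n$ by~\cite{Korhonen}, so Claim~\ref{cl:dp} gives the bound.

(b) We first move the chips so that each edge has at most one inner point in the support of $f$. Let $y_0,\dots,y_{\ell(e)}$ be the path of an edge $e$ in $G_\ell$. Firing an inner vertex $y_i$ adds $y_{i-1}-2y_i+y_{i+1}$ to the divisor, and these differences generate all divisors $\sum_i a_iy_i$ with $\sum_i a_i=\sum_i ia_i=0$. Let $\sum_i a_iy_i$ be the part of $f$ inside $e$, and write $\sum_i ia_i=\beta\ell(e)+t$ with $\beta\in\mathbb{Z}$ and $0\leq t<\ell(e)$. Then this part is linearly equivalent to
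\[\Bigl(\sum_i a_i-\beta-1\Bigr)y_0+y_t+\beta y_{\ell(e)}.\]
Make this replacement on every edge, and subdivide $e$ at $y_t$ if $t>0$. The divisor is now supported on the vertices of the model, which we again call $G$. The number of edges has at most doubled, and the circumference is at most $2c$.

By a theorem of Dirac~\cite{Dirac}, a $2$-connected graph containing a path with $L$ edges contains a cycle with at least $\sqrt L$ edges. So every path inside a block of $G$ has at most $4c^2$ edges. The root paths of a depth-first search tree of a block are the bags of a tree decomposition of that block. Joining these decompositions at the cut vertices, we get a tree decomposition of $G$ of width at most $4c^2$ in which each bag lies in a block.

Let $Q_1$ be the set of all numbers $j\ell(e)\pm\frac1n$, where $e=uv$ is an edge with its ends in either order, and $j$ is an integer within distance $K+1$ of $(h_0(u)-h_0(v))/\ell(e)$. Then $|Q_1|=O(m^2)$. Take $h$ and $T$ as in Claim~\ref{cl:tree}. By Claim~\ref{cl:close}, the difference of $h$ along any edge of $T$ lies in $Q_1$. If $u$ and $v$ share a bag, then the path joining them in $T$ stays in their block. Hence $h(u)-h(v)$ is a sum of at most $4c^2$ members of $Q_1$. There are $m^{O(c^2)}$ such sums, and Claim~\ref{cl:dp} completes the proof.
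\end{proof}

\section{Hardness of computing the rank}
\label{sec:hard}

Both lower bounds pass through a problem about placing the vertices of a graph on a line. We reduce this problem to {\sc Tropical-Rank} by replacing each edge with a series-parallel graph (Section~\ref{sec:red1}). On cycles, the placement problem contains {\sc Partition}, as observed by Saxe~\cite{Saxe}. On planar graphs with small numbers, it contains {\sc Clique} (Section~\ref{sec:red2}). The theorems are deduced in Section~\ref{sec:lower}.

\searchprob{Placement}{A connected loopless graph $H$, each edge of which is either an \emph{interval} $(u,v)$ with an integer label $a\geq 0$, or a \emph{rod} $uv$ with an integer label $a\geq 1$.}{Decide whether there is $y:V(H)\to\mathbb{Z}$ such that $0\leq y(v)-y(u)\leq a$ for every interval and $|y(v)-y(u)|=a$ for every rod.}

\begin{cl}\label{cl:round}
If some $y:V(H)\to\mathbb{R}$ satisfies every constraint up to an error less than $1/|V(H)|$, then the instance is feasible.
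\end{cl}
\begin{proof}
Fix the sign of the difference on each rod according to $y$. We get a system of inequalities of the form $y(v)-y(u)\leq b$ with $b\in\mathbb{Z}$, and $y$ violates each of them by less than $1/|V(H)|$. So every directed cycle in the digraph of the system has weight greater than $-1$. This weight is an integer, hence it is nonnegative. Shortest path distances therefore give an integer solution.
\end{proof}

\subsection{Reduction of {\sc Placement} to {\sc Tropical-Rank}}
\label{sec:red1}

Let $H$ be an instance of {\sc Placement} with $k\geq 1$ rods. We construct a tropical curve $\Gamma=(G,\ell)$ and a divisor $f$ such that $\rank_\Gamma(f)\leq k-1$ if and only if $H$ is feasible.

The graph $G$ will come with an orientation, and $f(v)$ will be the in-degree of $v$ minus one. For such a divisor, Proposition~\ref{prop:formula} becomes a statement about flows. Given a height function $h$, put
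\[\varphi(e)\coloneqq\left\lfloor\frac{h(v)-h(u)}{\ell(e)}\right\rfloor\quad\text{for each arc }e=(u,v).\]
We think of $\varphi(e)$ units flowing along $e$, where a negative amount flows backwards. The arc $e$ contributes the floor $\varphi(e)$ to its tail and the floor $-\varphi(e)-1$ to its head. Thus $x_h(v)$ is exactly the net outflow at $v$. Every unit of flow moves from a lower vertex to a higher one, so the flow has no directed cycle. It therefore decomposes into $\cost(h)$ paths, each leading from a vertex of positive excess to a vertex of negative excess.

The basic building block is an \emph{$(\alpha,\beta)$-link} from $u$ to $v$. It consists of a new vertex $o$, its \emph{midpoint}, an arc $(o,u)$ of length $\alpha$, and an arc $(o,v)$ of length $\beta$. The link \emph{carries} $j$ if $\varphi(o,u)=-j$ and $\varphi(o,v)=j$. So it carries some integer if and only if $x_h(o)=0$. Carrying $j$ means that
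\[-j\alpha<h(u)-h(o)<(1-j)\alpha\quad\text{and}\quad j\beta<h(v)-h(o)<(j+1)\beta.\]
Given $h(u)$ and $h(v)$, a value $h(o)$ with these properties exists if and only if
\begin{equation}\label{eq:link}
j(\alpha+\beta)-\alpha<h(v)-h(u)<j(\alpha+\beta)+\beta.
\end{equation}
A $(b,b)$-link is called a \emph{$b$-link}. For a $b$-link, \eqref{eq:link} reads $(2j-1)b<h(v)-h(u)<(2j+1)b$.

Let $N\coloneqq 200k^3|V(H)|$. We use the following \emph{pieces}, each having two ends.
\begin{itemize}
\item $Z_0$ is a directed cycle formed by two arcs of length $1$.
\item For $1\leq j\leq k$, the piece $Z_j$ consists of a $1$-link and a $(2j-1)$-link in parallel.
\item For $a\geq 1$, the piece $A_a$ consists of an $(Na-10)$-link and an $(Na+10)$-link in parallel.
\end{itemize}

\begin{cl}\label{cl:pieces}
Some arc of $Z_0$ has nonzero flow. If $j\geq 1$ and both midpoints of $Z_j$ have zero excess, then the total amount carried by its two links is neither $j$ nor $-j$.
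\end{cl}
\begin{proof}
The values of $\varphi$ on the two arcs of $Z_0$ add up to $-1$. For $Z_j$, let $\delta$ be the height difference of its ends. By \eqref{eq:link}, $\delta\neq 2j-1$. If $\delta<2j-1$, then the links carry at most $j-1$ and at most $0$, respectively. If $\delta>2j-1$, then they carry at least $j$ and at least $1$. So the total is not $j$, and by symmetry it is not $-j$.
\end{proof}

We now define $G$. Each interval $(u,v)$ of $H$ with label $a$ is replaced by a $(1,Na+1)$-link from $u$ to $v$. Each rod $uv$ with label $a$ is replaced by a \emph{chain} of vertex-disjoint pieces, placed in the order
\[(Z_1,\dots,Z_k)^{2k+1},\quad Z_0,\quad A_a,\quad Z_0,\quad (Z_1,\dots,Z_k)^{2k+1},\]
where the exponent denotes repetition. Consecutive pieces are joined end to end by $1$-links, called \emph{connectors}. Two further connectors join the first piece to $u$ and the last piece to $v$. A \emph{segment} is one repetition of $Z_1,\dots,Z_k$, together with the midpoints of the $k$ connectors that follow these pieces. Distinct segments are vertex-disjoint.

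A chain has at most $9k^2$ pieces, and each piece other than $A_a$ has total length at most $4k$. So the arcs of a chain outside $A_a$ have total length at most $36k^3+2(9k^2+1)\leq 56k^3$.

We verify the two directions of the reduction in turn.

\begin{cl}\label{cl:complete}
If $H$ is feasible, then $\rank_\Gamma(f)\leq k-1$.
\end{cl}
\begin{proof}
Let $y$ be a solution, and put $h\coloneqq Ny$ on $V(H)$. By \eqref{eq:link}, the midpoints of the links replacing intervals can be placed so that these links carry $0$.

Consider a rod $uv$ with $h(v)-h(u)=Na$. Going along its chain, let the height increase by $1/2$ on each copy of $Z_0$, by $2$ on each of the two connectors next to $A_a$, and by $Na-5$ on $A_a$. On all other pieces and connectors, give the two ends the same height. The increments add up to $Na$. By \eqref{eq:link}, the midpoints can be placed so that the two connectors next to $A_a$ and the shorter link of $A_a$ carry $1$, while all other links carry $0$. Exactly one unit flows forward through each copy of $Z_0$. Hence the flow in the chain is a single path, from the first vertex of the first $Z_0$ to the last vertex of the second. If $h(v)-h(u)=-Na$, negate all the increments, which reverses the direction of flow.

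The resulting height function has cost $k$, and Proposition~\ref{prop:formula} applies.
\end{proof}

\begin{cl}\label{cl:sound}
If $\rank_\Gamma(f)\leq k-1$, then $H$ is feasible.
\end{cl}
\begin{proof}
Let $h$ have cost at most $k$, and decompose its flow into at most $k$ paths. These have at most $2k$ endpoints in total.

Fix a rod. On each side of its chain there are $2k+1$ segments, so one of them contains no endpoint. All vertices of this segment have zero excess. Hence all its pieces and connectors carry the same amount $j$. As there are at most $k$ paths, $|j|\leq k$. If $j\neq 0$, then the piece $Z_{|j|}$ contradicts Claim~\ref{cl:pieces}. So $j=0$, and no path uses the connectors of this segment.

We have thus found an unused connector arc on each side of the chain. These two arcs separate from the rest of $G$ a set $X$ that contains $A_a$ and both copies of $Z_0$. By Claim~\ref{cl:pieces}, $X$ contains at least one of the paths. The sets $X$ belonging to different rods are disjoint, and there are $k$ rods. Therefore each of these sets contains exactly one path, and there are no other paths.

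In particular, the link replacing an interval $(u,v)$ with label $a$ carries $0$, so
\[-1<h(v)-h(u)<Na+1.\]

Now consider a rod $uv$ with label $a$. By Claim~\ref{cl:pieces}, the only path in its set $X$ uses an arc in each copy of $Z_0$. The connector arcs are cut edges of the subgraph induced by $X$. So the path passes through one link of $A_a$ and avoids the other, that is, one link carries $\pm1$ and the other carries $0$. Let $\delta$ be the height difference of the ends of $A_a$. By \eqref{eq:link}, a $b$-link carrying $\pm 1$ forces $|\delta|>b$, and a $b$-link carrying $0$ forces $|\delta|<b$. It follows that
\[Na-10<|\delta|<Na+10.\]
Every other arc $e$ of the chain has $|\varphi(e)|\leq 1$, so the heights of its ends differ by less than $2\ell(e)$. Summing along the chain, we get
\[\bigl|\,|h(v)-h(u)|-Na\,\bigr|<10+112k^3<N/|V(H)|.\]
Thus $h/N$ satisfies every constraint of $H$ up to an error less than $1/|V(H)|$, and $H$ is feasible by Claim~\ref{cl:round}.
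\end{proof}

Note that $G$ is obtained from $H$ by replacing each edge with a two-terminal series-parallel graph. The vertices of $H$ keep their degrees, and the new vertices have degree at most three. The size of $G$ is polynomial in that of $H$, and the lengths are bounded by a polynomial in the size and the labels of $H$.

\subsection{Reduction of {\sc Clique} to {\sc Placement}}
\label{sec:red2}

Let $F$ be a simple graph on $\{1,\dots,p\}$, and suppose that we look for a clique of size $s\leq p$. We construct a subcubic planar instance $H$ of treewidth $O(s)$, whose size and labels are polynomial in $p$, and which is feasible if and only if $F$ has such a clique. The arrangement of the constraints follows the Grid Tiling problem of Marx~\cite{Marx}.

We start with a more general instance, in which each arc $(u,v)$ has a set $S$ of allowed values for $y(v)-y(u)$. Its vertices are the pairs $(i,j)$ with $0\leq i,j\leq s$, and its arcs are the following.
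\begin{itemize}
\item A horizontal arc from $(i-1,j)$ to $(i,j)$, with allowed set $\{p,2p,\dots,p^2\}$.
\item A vertical arc from $(i,j-1)$ to $(i,j)$, with allowed set $\{1,\dots,p\}$.
\item A diagonal arc from $(i-1,j-1)$ to $(i,j)$. Its allowed set is $\{pa+a\mid 1\leq a\leq p\}$ if $i=j$, and $\{pa+b\mid ab\in E(F)\}$ otherwise, where each edge of $F$ is taken in both orders.
\end{itemize}

\begin{cl}\label{cl:grid}
This instance has a solution if and only if $F$ has a clique of size $s$.
\end{cl}
\begin{proof}
If $a_1,\dots,a_s$ form a clique, then $y(i,j)\coloneqq p(a_1+\dots+a_i)+(a_1+\dots+a_j)$ is a solution.

Conversely, let $y$ be a solution. An integer has at most one representation as $pa+b$ with $1\leq a,b\leq p$. The two triangles of a cell give such representations of the difference along its diagonal. So the two horizontal arcs of the cell have the same difference, and so do its two vertical arcs. Consequently, the horizontal difference in the cell with upper right corner $(i,j)$ is $pa_i$ for some $a_i$ depending only on $i$, and the vertical difference is some $b_j$ depending only on $j$. The cells with $i=j$ give $a_i=b_i$, and the others show that $a_1,\dots,a_s$ are pairwise adjacent.
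\end{proof}

The underlying graph is planar, and has maximum degree at most six and treewidth $O(s)$. Replace each vertex by a path of intervals with label $0$, having one vertex for each incident arc, in the order given by the planar embedding. Such intervals force their ends to have equal values. The new graph is planar and subcubic, and its treewidth is still $O(s)$, as each vertex has been replaced by at most six.

It remains to express the allowed sets by intervals and rods. All of them are subsets of $\{1,\dots,U\}$, where $U\coloneqq p^2+p$. Replace an arc $(u,v)$ with allowed set $S$ by a ladder. Its sides are paths $u,u_1,\dots,u_t$ and $v,v_1,\dots,v_t$ made of intervals with label $0$, where $t\coloneqq U+2-|S|$. The first rung is an interval $(u_1,v_1)$ with label $U$. The other rungs correspond to the numbers $d\in\{0,\dots,U\}\setminus S$. If $d$ corresponds to the index $i$, then its rung has two new vertices $z$ and $z'$, and consists of
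\begin{itemize}
\item a rod $u_iz$ with label $U+1$,
\item an interval $(z,z')$ with label $U+d$, and
\item an interval $(v_i,z')$ with label $U-d$.
\end{itemize}
The two intervals allow exactly the values $d-U,\dots,d+U$ for $y(v_i)-y(z)$. So the rung allows exactly the integers in
\[[d-2U-1,\,d-1]\cup[d+1,\,d+2U+1]\]
for $y(v_i)-y(u_i)$. Among $0,\dots,U$, it excludes $d$ and nothing else. Hence the ladder can be satisfied if and only if $y(v)-y(u)\in S$.

Each ladder is a subcubic two-terminal series-parallel graph whose terminals have degree one. The resulting instance $H$ therefore has all the properties claimed above. It contains a rod, since $0$ is not in any allowed set.

\subsection{Lower bounds}
\label{sec:lower}

We can now combine the reductions. Recall that {\sc Clique} and {\sc Partition} are NP-hard~\cite{Karp}. Moreover, under ETH, cliques of size $s$ in graphs with $p$ vertices cannot be detected in time $\psi(s)\cdot p^{o(s)}$ for any computable function $\psi$, by~\cite{CHKX}.

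\begin{thm}\label{thm:hard}
The following statements hold, even for divisors of degree $g-1$.
\begin{enumerate}
\item[(a)] {\sc Rank} is NP-hard on simple subcubic planar graphs. Under ETH, it cannot be solved on such graphs of treewidth $w$ in time $\psi(w)\cdot m^{o(w)}$ for any computable function $\psi$.
\item[(b)] {\sc Tropical-Rank} is NP-hard on subcubic models obtained from a cycle by doubling some of its edges.
\end{enumerate}
\end{thm}
\begin{proof}
The divisor $f$ of Section~\ref{sec:red1} has degree $m-n=g-1$, and subdividing edges does not change the genus.

(a) Apply the reduction of Section~\ref{sec:red1} to the instance $H$ of Section~\ref{sec:red2}. The model $G$ is subcubic and planar, it has treewidth $O(s)$, and its size and edge lengths are polynomial in $p$. Doubling all lengths does not change the rank, as is seen by doubling $h$ in Proposition~\ref{prop:formula}. The graph $G_{2\ell}$ is simple, subcubic, and planar, it has treewidth $O(s)$, and it can be written down in polynomial time. By Proposition~\ref{prop:luo} and Claims~\ref{cl:complete}, \ref{cl:sound}, and~\ref{cl:grid}, we have $\rank_{G_{2\ell}}(f)\leq k-1$ if and only if $F$ has a clique of size $s$. Both assertions follow.

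(b) An instance of {\sc Partition} consists of positive integers $a_1,\dots,a_k$, and asks for signs such that $\pm a_1\pm\dots\pm a_k=0$. We may assume $k\geq 3$. Let $H$ be a cycle of $k$ rods with labels $a_1,\dots,a_k$. Then $H$ is feasible if and only if such signs exist. The reduction of Section~\ref{sec:red1} takes polynomial time, as the lengths are written in binary. Regard each link as a single edge, with its midpoint as an inner point. This changes neither the tropical curve nor the divisor, and the model becomes a subcubic graph obtained from a cycle by doubling some edges.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mathcal{C}$ be a class of simple graphs closed under topological minors, and consider the inputs whose underlying simple graph belongs to $\mathcal{C}$.
\begin{enumerate}
\item[(a)] If $\mathcal{C}$ has bounded treewidth, then {\sc Rank} is solvable in polynomial time. Otherwise, it is NP-hard.
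\item[(b)] If $\mathcal{C}$ has bounded circumference, then {\sc Tropical-Rank} is solvable in polynomial time. Otherwise, it is NP-hard.
\end{enumerate}
\end{thm}
\begin{proof}
Parallel edges do not change the treewidth, and they create only cycles of length two or of a length that is already present. So the positive statements follow from Theorem~\ref{thm:alg}.

Suppose that $\mathcal{C}$ has unbounded treewidth. By the theorem of Robertson and Seymour~\cite{RS}, the graphs excluding a fixed planar minor have bounded treewidth. Hence every planar graph is a minor of some member of $\mathcal{C}$. A subcubic minor is also a topological minor, so $\mathcal{C}$ contains every simple subcubic planar graph, and Theorem~\ref{thm:hard}(a) applies.

If $\mathcal{C}$ has unbounded circumference, then it contains every cycle of length at least three, and Theorem~\ref{thm:hard}(b) applies.
\end{proof}

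\begin{rem}
Graphs excluding a fixed minor have treewidth $O(\sqrt n)$ by~\cite{AST}. On such graphs, and in particular on planar graphs, Theorem~\ref{thm:alg}(a) computes the rank in time $2^{O(\sqrt n\log m)}$ times a polynomial in the size of the input.
\end{rem}

\begin{rem}
Our reductions separate rank at most $k-1$ from rank at least $k$, so they do not exclude good approximations. We leave open whether the rank can be approximated within a constant factor on planar graphs, or on tropical curves of bounded treewidth.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem{Backman} S.~Backman. Riemann--Roch theory for graph orientations. \emph{Adv. Math.}, 309:655--691, 2017.

\bibitem{Baker} M.~Baker. Specialization of linear systems from curves to graphs. \emph{Algebra Number Theory}, 2:613--653, 2008.

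\bibitem{BN} M.~Baker and S.~Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv. Math.}, 215:766--788, 2007.

\bibitem{BS} M.~Baker and F.~Shokrieh. Chip-firing games, potential theory on graphs, and spanning trees. \emph{J. Combin. Theory Ser. A}, 120:164--182, 2013.

\bibitem{BHLN} O.~Ben-Zwi, D.~Hermelin, D.~Lokshtanov, and I.~Newman. Treewidth governs the complexity of target set selection. \emph{Discrete Optim.}, 8:87--96, 2011.

\bibitem{BHT} K.~B\'erczi, H.~P. Hoang, and L.~T\'othm\'er\'esz. On approximating the rank of graph divisors. arXiv:2206.09662, 2022.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. System Sci.}, 72:1346--1367, 2006.

\bibitem{CL} R.~Cori and Y.~Le Borgne. The Riemann--Roch theorem for graphs and the rank in complete graphs. arXiv:1308.5325, 2013.

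\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{HKN} J.~Hladk\'y, D.~Kr\'al', and S.~Norine. Rank of divisors on tropical curves. \emph{J. Combin. Theory Ser. A}, 120:1521--1538, 2013.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KT} V.~Kiss and L.~T\'othm\'er\'esz. Chip-firing games on Eulerian digraphs and NP-hardness of computing the rank of a divisor on a graph. \emph{Discrete Appl. Math.}, 193:48--56, 2015.

\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{Proceedings of FOCS 2021}, pages 184--192.

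\bibitem{Luo} Y.~Luo. Rank-determining sets of metric graphs. \emph{J. Combin. Theory Ser. A}, 118:1775--1793, 2011.

\bibitem{Manjunath} M.~Manjunath. The rank of a divisor on a finite graph: geometry and computation. arXiv:1111.7251, 2011.

\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{Proceedings of FOCS 2007}, pages 338--348.

\bibitem{Phan} T.~H.~D. Phan. Linear time algorithm for computing the rank of divisors on cactus graphs. arXiv:1601.03038, 2016.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{Saxe} J.~B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. In \emph{Proceedings of the 17th Allerton Conference on Communication, Control, and Computing}, pages 480--489, 1979.

\end{thebibliography}

\end{document}
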